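\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\lr}{\longrightarrow}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Classification of Engel Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Casals and del Pino that Engel knots which are not orbits of the kernel satisfy the relative, parametric and $C^0$-close h-principle. For families of any dimension, the removal of self-intersections is reduced to general position for two explicit one-parameter families of arcs in $\R^4$.
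\end{abstract}
\maketitle

\section{Introduction}

An Engel structure on a 4-manifold $M$ is a plane field $\SD$ such that $[\SD,\SD]$ has rank 3 and $[\SD,[\SD,\SD]]=TM$. It singles out a line field $\ker\SD\subset\SD$, whose flows preserve $[\SD,\SD]$. An \emph{Engel knot} is an embedding $\gamma:S^1\to M$ tangent to $\SD$. A \emph{formal Engel knot} is an arbitrary embedding $\gamma$ together with a homotopy $(F_s)_{s\in[0,1]}$ of nowhere vanishing vector fields along it, with $F_0=\gamma'$ and $F_1\in\SD$. We denote the two spaces, with their $C^\infty$-topologies, by $\SE(M,\SD)$ and $\SE^f(M,\SD)$. The scanning map includes the first in the second by setting $F_s=\gamma'$.

Curves tangent to $\ker\SD$ can be rigid \cite{BH,PP}. Casals and del Pino showed that this is the only way in which the h-principle fails.

\begin{theorem}[\cite{CP}]\label{thm:main}
Let $(M,\SD)$ be an Engel manifold, and let $\SE^g(M,\SD)$ consist of the Engel knots that are transverse to $\ker\SD$ at some point. The scanning map
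\[ \SE^g(M,\SD)\lr\SE^f(M,\SD) \]
is a weak homotopy equivalence. This h-principle is $C^0$-close, and it holds relative to the parameter and to the domain.
\end{theorem}

The last sentence is spelled out in Theorem \ref{thm:precise}. In this article we give a proof whose only inputs beyond calculus are Engel's normal form and the easy case of Sard's theorem.

The idea is as follows. In a chart, $\SD$ is a connection on an $\R^2$-bundle over the plane. An arc with immersed projection becomes Engel when it is replaced by the horizontal lift of that projection, and doing so on short pieces leaves small vertical gaps. A gap in a fixed direction is described by one real number. A device that closes such gaps is therefore a \emph{one-parameter} family of arcs, and in dimension four a generic one-parameter family of arcs is embedded. Two devices in series close any gap, however many parameters the gap depends on. Moreover, the device for the zero gap is a straight segment, so the work can be shared among several points of the knot by a partition of unity in the parameter.

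For the standard Engel structure on $\R^4$, the statement on $\pi_0$ is due to Adachi \cite{Ad} and Geiges \cite{Ge}, and the statement on $\pi_1$ was obtained independently in \cite{FMP}. Immersions were classified in \cite{PP}. We know of two proofs of Theorem \ref{thm:main}. The one in \cite{CP} uses convex integration, the genericity theorem of \cite{PP} with the Thom--Boardman stratification of the tangencies, three triangulations with the jiggling and covering lemma of \cite{CPPP}, and families of front moves adjusting slopes and areas. Mart\'inez-Aguinaga and del Pino \cite{MP} prove a much more general theorem, for bracket-generating distributions, by a considerably longer argument. In both proofs the local models are first created by an isotopy and then adjusted, and embeddedness has to be followed through both stages. The proof below has no creation stage and needs no triangulation, stratification, front diagram or previous h-principle.

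\subsection{Credits}
Closing gaps with \emph{controllers} is an idea of \cite{CP,MP}, and viewing the distribution as a connection is the approach of \cite{MP}. General position for paths of Engel curves underlies \cite{Ge}. This is explained in \cite{PP}, where it is also observed that the argument breaks down with more parameters. The point that we believe to be new is that the one-parameter case suffices. Propagating transversality to $\ker\SD$ around the knot is taken from \cite{PP}. Lemma \ref{lem:project} is a case of Gromov's theorem on directed embeddings \cite{Gr,EM,RS}; we prove it by his scheme of small rotations, using Thurston's figure-eight corrugations \cite{Le}. Gram matrices and steering by resonant sinusoids \cite{MS} are standard tools of control theory.

\section{Preliminaries}\label{sec:pre}

\subsection{Families and deformations}
Let $I$ be $S^1$ or $[0,1]$. A \emph{formal Engel curve} is a pair $(\gamma,F)$ as in the introduction, with $\gamma:I\to M$ an embedding and $F_s(t)$ smooth in $(s,t)$. It is \emph{holonomic at $t$} if $F_s(t)=\gamma'(t)$ for all $s$. A \emph{family} depends continuously, in the $C^\infty$-topology, on a point $k$ of a compact metric space $K$. A \emph{deformation} is a homotopy of families, with time $u\in[0,1]$. We usually omit $k$, and all estimates are uniform in it. The letters $J,J',J''$ denote compact intervals in the interior of $I$, and $J\Subset J'$ means that $J$ lies in the interior of $J'$. We fix a metric on $M$.

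\begin{definition}
A deformation is \emph{$\e$-small} if at every time $u$ each point has moved by less than $\e$, and each curve is holonomic at $t$ whenever it was initially holonomic on the $\e$-neighbourhood of $t$.
\end{definition}

An $\e$-small deformation followed by an $\e'$-small one is $(\e+\e')$-small. A deformation can be \emph{cut off} in the parameter by replacing $u$ with $\kappa(k)u$, where $\kappa:K\to[0,1]$ is continuous. This preserves $\e$-smallness.

Embeddedness will be checked with the following observation.
\begin{itemize}
\item[(E)] Given a family of embeddings $\gamma_k$ and $\ell>0$, there is $\delta>0$ such that an immersion $\delta$-close to some $\gamma_k$ in $C^0$ is an embedding as soon as it is injective on intervals of length $\ell$.
\end{itemize}
Indeed, take $2\delta$ below the distance between $\gamma_k(t)$ and $\gamma_k(t')$ for all $k$ and all $|t-t'|\geq\ell$.

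\subsection{Charts and projections}
Engel's normal form \cite{Mo} states that each point of $M$ is the origin of coordinates $(x,y,z,w)$ in which $\SD=\ker(dy-z\,dx)\cap\ker(dz-w\,dx)$. Put $h=(z,xz-y)\in\R^2$. In the coordinates $(x,w,h)$,
\[ \SD=\ker\big(dh-w\,e(x)\,dx\big),\qquad e(x)=(1,x),\qquad \ker\SD=\langle\dd_w\rangle. \]
A \emph{chart} will mean such a coordinate system, with $|x|<1$. Translations in $h$ preserve $\SD$. Note that the vectors $e(x)$ span $\R^2$ as $x$ ranges over any interval.

We write $F_s$ in the trivialization
\[ \Phi=\big(dx+i\,dw,\ dh-w\,e(x)\,dx\big):T_p\R^4\lr\C\oplus\R^2, \]
which takes $\SD$ to $\C\oplus0$. For a curve $\gamma=(x,w,h)$ we set
\[ \dot\gamma=\Phi\gamma'=(c',\theta),\qquad c=x+iw,\qquad \theta=h'-w\,e(x)\,x'. \]
We call $c$ the \emph{projection} of $\gamma$ and $\theta$ its \emph{defect}.

\begin{definition}
A formal Engel curve mapping $J$ into a given chart is \emph{projectable} on $J$ if $c'\neq0$ and $F_s=(c',(1-s)\theta)$ on $J$.
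\end{definition}

Such a curve is holonomic at $t\in J$ exactly when $\theta(t)=0$. Since $F$ is determined by $\gamma$ on $J$, any isotopy that is supported in the interior of $J$ and keeps $c|_J$ immersed defines a deformation of formal Engel curves.

\subsection{Non-degenerate curves}
A curve, Engel or not, is \emph{non-degenerate} on an interval (or on $S^1$) if it is not everywhere tangent to $\ker\SD$ there. In a chart this says that $(x',\theta)$ is not identically zero, or equivalently that $(x,h)$ is not constant. Hence non-degeneracy on a given interval is a $C^0$-open condition.

To produce it we use the perturbation
\begin{equation}\label{eq:osc}
\tilde x=x+uN^{-3/2}\beta(t)\sin Nt,
\end{equation}
where $\beta\geq0$ is a bump function. It tends to $x$ in $C^1$ as $N\to\infty$. On an interval where $\beta=1$, and for $u=1$, we have $\tilde x''=x''-N^{1/2}\sin Nt$. So, given $d>0$ and $N$ large, $\tilde x$ is non-constant on every such interval of length $d$.

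\subsection{Figure eights}
A \emph{figure eight} is a smooth $2\pi$-periodic map $g:\R\to\C$ whose derivative avoids $(-\infty,0]$. This condition is $C^1$-open. The closed cone over the image of $g'$ misses $-1$, and so
\[ m_g=\inf\{|1+\lambda g'(\tau)|:\lambda\geq0,\ \tau\in\R\}\in(0,1]. \]
From now on $g$ denotes the example
\[ g(\tau)=\tfrac12\sin2\tau-i\cos\tau, \]
whose derivative $\cos2\tau+i\sin\tau$ equals $1$ whenever it is real.

\section{Reduction and Extension}\label{sec:proof}

We prove Theorem \ref{thm:main} in the following form.

\begin{theorem}\label{thm:precise}
Let $A\subseteq K$ and $B\subsetneq I$ be closed, with $\dd I\subseteq B$. Let $(\gamma_k,F_k)_{k\in K}$ be a family of formal Engel curves that is holonomic near $(A\times I)\cup(K\times B)$. Suppose that, for $k\in A$, the curve $\gamma_k$ is non-degenerate on each component of $I\setminus B$. Then there is a deformation to a holonomic family of non-degenerate curves which is constant near $(A\times I)\cup(K\times B)$ and moves the curves arbitrarily little in $C^0$.
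\end{theorem}

The hypothesis on the components of $I\setminus B$ is the relative form of membership in $\SE^g$. It cannot be dropped, because short segments of $\ker\SD$-orbits are rigid relative to their ends \cite{BH}.

To obtain the weak homotopy equivalence, take $I=S^1$, $B=\emptyset$ and $(K,A)=(\D^n,\dd\D^n)$. A map from this pair to $(\SE^f,\SE^g)$ becomes radially constant near $\dd\D^n$ after an arbitrarily small reparametrization. Theorem \ref{thm:precise} then compresses it into $\SE^g$ relative to the boundary.

\subsection{Reduction}
Two lemmas prepare the family inside a chart. The first one makes the projection an immersion.

\begin{lemma}\label{lem:project}
Suppose that a family of formal Engel curves maps $J$ into a chart. For every $\e>0$ there is an $\e$-small deformation, supported arbitrarily near $J$, to a family that is projectable on $J$.
\end{lemma}

\begin{proof}
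We work over an interval $J'\Supset J$ that is still mapped into the chart. Let $\beta:J'\to[0,1]$ be a bump function supported in the interior and equal to $1$ on $J$. Define invertible matrices $R_s(t)$ by the linear equation
\[ \dd_sR_s=|F_s|^{-2}(\dd_sF_s)F_s^{T}R_s,\qquad R_0=\Id. \]
Then $R_s\dot\gamma=F_s$, and $R_s=\Id$ at the holonomic points.

Consider pairs $(\zeta,u)$, where $u\in[0,1]$ and $\zeta$ is a family of embeddings, $C^0$-close to $\gamma$ and equal to it off $\supp\beta$. Write
\[ \sigma=1-u\beta(t),\qquad R_\sigma\dot\zeta=(b,n)\in\C\oplus\R^2. \]
Call the pair \emph{admissible} if $b$ has no zeros. In that case the vector fields
\[ R_{s\sigma}R_\sigma^{-1}\big(b,(1-s)n\big),\qquad s\in[0,1], \]
make $\zeta$ a family of formal Engel curves, and they agree with $F_s$ off $\supp\beta$. The pair $(\gamma,0)$ is admissible and gives the original family. Any admissible pair $(\zeta,1)$ gives a family that is projectable on $J$. We pass from $u=0$ to $u=1$ through admissible pairs by alternating two moves.

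\emph{Rotation.} Choose $\Delta>0$ such that $\|R_{s'}R_s^{-1}-\Id\|<m_g/2$ whenever $|s-s'|\leq\Delta$. If a pair satisfies
\begin{equation}\label{eq:steep}
|b|\geq\tfrac12m_g\,|(b,n)|
\end{equation}
everywhere, it stays admissible when $\zeta$ is kept fixed and $u$ is increased by at most $\Delta$.

\emph{Corrugation.} Any admissible pair can be made to satisfy \eqref{eq:steep} with $u$ fixed, as follows. Let $\chi=\phi(|n|^2/|b|^2)$, where the smooth function $\phi:\R\to[0,1]$ vanishes near $0$ and equals $1$ on $[1,\infty)$. Since $g'$ has no zeros, there is $\Lambda>0$ such that $|1+\Lambda g'(\tau)|\,|b|\geq|n|$ everywhere, for all $\tau$. Put
\[ \zeta_\lambda=\zeta+\frac{\lambda\chi}{N}\,\Phi^{-1}R_\sigma^{-1}\big(g(Nt)\,b,\,0\big),\qquad \lambda\in[0,\Lambda], \]
with $\Phi$ evaluated along $\zeta$. Then $\zeta_\lambda=\zeta+O(1/N)$ and
\begin{equation}\label{eq:corr}
R_\sigma\dot\zeta_\lambda=(b_\lambda,n)+O(1/N),\qquad b_\lambda=\big(1+\lambda\chi g'(Nt)\big)\,b.
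\end{equation}
We have $|b_\lambda|\geq m_g|b|$, so the first component in \eqref{eq:corr} has no zeros for $N$ large. We also have $|b_\Lambda|\geq m_g|n|$: where $\chi=1$ this follows from the choice of $\Lambda$, and elsewhere $|b|>|n|$. Thus $|b_\Lambda|\geq m_g|(b_\Lambda,n)|/\sqrt2$, and $\zeta_\Lambda$ satisfies \eqref{eq:steep} for $N$ large.

We check that the $\zeta_\lambda$ are embeddings. Near a point $(k_0,t_0)$ where $n=0$, nothing has changed. If $n\neq0$ there, let $f$ be the linear form $\langle(0,n),R_\sigma\Phi\,\cdot\,\rangle$ on $\R^4$, with all coefficients frozen at $(k_0,t_0)$. Since $b_\lambda$ is bounded independently of $N$, equation \eqref{eq:corr} gives $f(\zeta_\lambda')>0$ on a fixed neighbourhood of $(k_0,t_0)$, for all $\lambda$ and all large $N$. By compactness, the $\zeta_\lambda$ are injective on intervals of a length that does not depend on $N$, and (E) applies.

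The number $\Delta$ does not depend on $\zeta$, so we reach $u=1$ after finitely many moves, each as $C^0$-small as we wish. By induction, $n$ vanishes throughout the process off $\supp\beta$ and at the initially holonomic points. The curves are never altered near these points, and the holonomic ones remain holonomic.
\end{proof}

The second lemma spreads non-degeneracy along an interval. It is all that we need to know about tangencies with $\ker\SD$.

\begin{lemma}\label{lem:spread}
Suppose that a family is projectable on $J''$ and non-degenerate on $J'\Subset J''$, and let $d>0$. There is an arbitrarily $C^1$-small isotopy, supported in the interior of $J''$, after which $x$ is non-constant on each subinterval of $J'$ of length $d$. Zeros of the defect remain zeros during the isotopy.
\end{lemma}

\begin{proof}
Let $\beta\geq0$ be supported in the interior of $J''$ and equal to $1$ on $J'$. Define $\tilde x$ by \eqref{eq:osc}, and for $\lambda\in\R^2$ put
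\[ \tilde w=w+\beta x'\langle e(x),\lambda\rangle,\qquad \tilde\theta=\theta+\beta|\theta|^2\lambda. \]
Let $\tilde h$ be the primitive of $\tilde\theta+\tilde w\,e(\tilde x)\,\tilde x'$ that agrees with $h$ near the left end of $J''$. It agrees with $h$ near the right end if and only if
\[ \Big(\int_{J''}\beta\,\big(x'\tilde x'\,e(\tilde x)e(x)^T+|\theta|^2\Id\big)\Big)\lambda=\int_{J''}w\,\big(e(x)x'-e(\tilde x)\tilde x'\big). \]
As $N\to\infty$ the right-hand side tends to zero, and the matrix tends to
\[ \int_{J''}\beta\,\big((x')^2\,e(x)e(x)^T+|\theta|^2\Id\big). \]
This limit is positive definite because $(x',\theta)$ is not identically zero on $J'$. For $N$ large there is therefore a unique solution $\lambda(k,u)$. It is continuous, it vanishes at $u=0$, and it tends to zero as $N\to\infty$. The curves $(\tilde x,\tilde w,\tilde h)$, whose defect is $\tilde\theta$, form the required isotopy.
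\end{proof}

\subsection{The controller}
We now build the device that closes vertical gaps. It is important that the bound on $\eta_v$ below does not depend on $\rho$.

\begin{proposition}\label{prop:controller}
For each $\rho\in(0,1)$ there is a family of embedded Engel curves
\[ E_v=(\xi_v,\omega_v,\eta_v):\R\lr\R^4(x,w,h),\qquad v\in[-1,1]^2, \]
with the following properties:
\begin{itemize}
\item[(a)] $E_0(r)=(r,0,0)$ for all $r$;
\item[(b)] $E_v(r)=(r,0,0)$ for $r\leq-\rho$, and $E_v(r)=(r,0,v)$ for $r\geq\rho$;
\item[(c)] $|\xi_v|\leq\rho$, $|\omega_v|\leq\rho$ and $|\eta_v|\leq3$ on $[-\rho,\rho]$.
\end{itemize}
\end{proposition}

\begin{proof}
Given a bounded open interval $S$, an \emph{$S$-arc} is an immersion $c=x+iw:\R\to\C$ such that $c(r)-r$ has compact support in $S$ and $x(S)\subseteq S$. Its \emph{lift} is the Engel immersion $(x,w,h)$ with $h(r)=\int_{-\infty}^rw\,e(x)\,x'$, and its \emph{shift} is $h(+\infty)$. Let
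\[ S_1=(-\rho/3,\rho/3),\qquad S_2=(-\rho,-\rho/3),\qquad S_3=(\rho/3,\rho), \]
and choose non-zero bump functions $\beta_j\geq0$ with compact support in $S_j$, with $\beta_1$ even.

\emph{Step 1: two paths of arcs.} Fix $\nu>0$ so small that
\[ g_1=g+i\nu\cos2\tau,\qquad g_2=g+i\nu\sin4\tau \]
are figure eights. Write $g_j=p+iq$, so that $p'=\cos2\tau$ and $pp'=\frac14\sin4\tau$. The mean of $(qp',qpp')$ is $(\nu/2,0)$ for $j=1$ and $(0,\nu/8)$ for $j=2$. Normalize the bump functions by $\int\beta_1^2=2/\nu$ and $\int\beta_2^3=8/\nu$. For $j=1,2$ and $a\in[0,1]$ put
\[ c^j_a(r)=r+\lambda\beta_j(r)\,g_j(Nr),\qquad \lambda=(a/N)^{1/(j+1)}. \]
The derivative has modulus at least $m_{g_j}-O(\lambda)$, so these are $S_j$-arcs for $N$ large. Along them
\[ w\,e(x)\,x'=N\lambda^2\beta_j^2\,(qp')(Nr)\,e(r)+N\lambda^3\beta_j^3\,(qpp')(Nr)\,(0,1)+O(\lambda). \]
Integration by parts shows that replacing the periodic factors by their means changes the primitive by $O(\lambda^2)$. For $j=1$ and $j=2$ respectively, we obtain
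\[ h(r)=\frac{a\nu}{2}\int_{-\infty}^r\beta_1^2\,e+O(\lambda),\qquad h(r)=\frac{a\nu}{8}\Big(0,\int_{-\infty}^r\beta_2^3\Big)+O(\lambda). \]
So, up to errors that tend to zero as $N\to\infty$, the shifts of $c^1_a$ and $c^2_a$ are $(a,0)$ and $(0,a)$, and both arcs satisfy $w=0$ and $|h|\leq4/3$. Fix a large $N$.

\emph{Step 2: general position.} We claim that an arbitrarily $C^\infty$-small perturbation of the path $c_a=c_a^j$, fixing $c_0$, makes all its lifts embedded.

Let $Z$ be the set of triples $(a,r,r')$, with $r<r'$, such that the lift of $c_a$ takes the same value at $r$ and $r'$. On $Z$ we have $a>0$ and $r,r'\in S_j$. Also $r'-r$ is bounded away from zero, since the $c_a$ form a compact family of immersions. Hence $Z$ is compact. Given $\phi_1,\dots,\phi_m\in C_c^\infty(S_j,\C)$ and a small $y\in\R^m$, consider the $S_j$-arcs
\[ c_a+a\,(y_1\phi_1+\dots+y_m\phi_m). \]
Let $\Psi(a,r,r',y)\in\C\oplus\R^2$ be the value of the lift at $r'$ minus its value at $r$.

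At any given point of $Z\times\{0\}$, suitable functions $\phi$ make $\dd_y\Psi$ surjective. Indeed, the $\C$-component varies by $a(\phi(r')-\phi(r))$, which is arbitrary. If $\phi=i\psi$, with $\psi$ real and supported in $(r,r')$, the $\C$-component is unchanged and the $\R^2$-component varies by $a\int\psi\,e(x)\,x'$. This too is arbitrary, because $x$ is not constant on $[r,r']$: otherwise $w$ would be strictly monotone there, contradicting $c_a(r)=c_a(r')$.

By compactness, one finite list $\phi_1,\dots,\phi_m$ makes $\dd_y\Psi$ surjective on a neighbourhood of $Z\times\{0\}$. Again by compactness, all zeros of $\Psi$ with $r<r'$ and $|y|$ small lie in this neighbourhood. They thus form a manifold of dimension
\begin{equation}\label{eq:count}
(3+m)-4<m,
\end{equation}
whose projection to $\R^m$ has measure zero. Any small $y$ outside this projection proves the claim. We keep the name $c^j_a$ for the perturbed arcs.

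\emph{Step 3: assembly.} For $a\in[-1,0]$ let $c^j_a$ be the complex conjugate of $c^j_{-a}$; this changes the signs of $w$ and $h$. Given $v=(v_1,v_2)$, consider the planar curve that equals $c^1_{v_1}$ on $S_1$, equals $c^2_{v_2}$ on $S_2$, and elsewhere is the graph
\[ r+i\beta_3(r)\langle e(r),b\rangle,\qquad b\in\R^2. \]
The shift of this graph is $(\int\beta_3\,ee^T)\,b$, and the matrix is invertible and independent of $N$. So there is a unique $b=b(v)$ for which the three shifts add up to $v$. It is continuous in $v$, it vanishes at $v=0$, and it is as small as we wish if the errors in Steps 1 and 2 are small enough.

Let $E_v$ be the lift of this curve. Then (a), (b) and (c) hold. Over each $S_j$ the curve $E_v$ is a translate in $h$ of an embedded lift, with $x$-coordinate in $S_j$, and at all other points $x=r$. Hence $E_v$ is embedded.
\end{proof}

\subsection{Extension}
Next we solve the problem over one interval.

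\begin{proposition}\label{prop:local}
Suppose that a family of formal Engel curves maps $J$ into a chart and is non-degenerate on $J$. For every $\e>0$ there is an $\e$-small deformation, supported arbitrarily near $J$, to a family that is holonomic on $J$ and non-degenerate on each subinterval of $J$ of length $\e$.
\end{proposition}

\begin{proof}
\emph{Preparation.} Choose $J\Subset J'\Subset J''$ close to $J$. By Lemma \ref{lem:project} and the $C^0$-openness of non-degeneracy, we may assume that the family is projectable on $J''$. We may also take the metric to be that of the chart near the image of $J''$.

Choose $\Theta>\max_{J''}|\theta|$. Choose $\ell>0$, less than the distance from $J'$ to $\dd J''$, such that $c'$ varies by less than $\frac12\min_{J''}|c'|$ on subintervals of $J''$ of length $\ell$. Then $c$ is injective on these subintervals. Let $\delta<\e$ be given by (E), and small enough that moving the image of $J''$ by $\delta$ keeps it in the chart. Divide $J'$ into intervals $P$ of a common length $d$, with
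\[ 2d<\e,\qquad 30\,\Theta d<\delta. \]
Apply Lemma \ref{lem:spread}, with an isotopy so $C^1$-small that points move by less than $\delta/2$ and the conditions defining $\Theta$ and $\ell$ persist. Now no $x_k$ is constant on any $P$.

\emph{Removing the defect.} Let $\chi:J'\to[0,1]$ be a bump function supported in the interior and equal to $1$ near $J$. On each $P=[t_-,t_+]$ put
\[ \gamma^u(t)=\gamma(t)-u\Big(0,0,\int_{t_-}^t\chi\theta\Big). \]
This arc has projection $c$ and defect $(1-u\chi)\theta$. At $t_+$ it falls short of $\gamma$ by the vertical vector $uV$, where $V=\int_P\chi\theta$ and $|V|\leq\Theta d$.

\emph{Closing the gaps.} As $t$ ranges over the interior of $P$, the open sets $\{k:x_k'(t)\neq0\}$ cover $K$. Hence there are finitely many distinct interior points $t_j$, disjoint closed intervals $T_j\Subset P$ centred at them, and a partition of unity $\kappa_j$ on $K$, such that $x_k'\neq0$ on $T_j$ for $k\in\supp\kappa_j$.

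For such $k$ let $\pm$ be the sign of $x'$ on $T_j$, and use $r=\pm(x(t)-x(t_j))$ as a coordinate on $T_j$. Define
\[ \Gamma(r,\omega,\eta)=\gamma^u(r)+\mu\,(0,\omega,Q\eta),\qquad \mu=2\Theta d,\qquad Q=\begin{pmatrix}\pm1&0\\ \pm x(t_j)&1\end{pmatrix}. \]
The map $\Gamma$ is an embedding, and it covers an embedding of a strip in the $(r,\omega)$-plane into the $(x,w)$-plane. Since $Q\,e(r)\,dr=e(x)\,dx$, we have
\begin{equation}\label{eq:pullback}
\Gamma^*\big(dh-w\,e(x)\,dx\big)=(1-u\chi)\,\theta\,dt+\mu Q\big(d\eta-\omega\,e(r)\,dr\big),
\end{equation}
where $t=t(r)$. Both $Q$ and $Q^{-1}$ have norm at most $2$, so
\[ v=u\,\kappa_j\,\mu^{-1}Q^{-1}V\in[-1,1]^2. \]
Take the controller of Proposition \ref{prop:controller} with $\rho$ very small. Replace $\gamma^u|_{T_j}$ by $\Gamma\circ E_v$, and translate the part of the arc over $P$ that follows $T_j$ by $(0,0,u\kappa_jV)$. By (b) the result is smooth. By (a) nothing happens when $u\kappa_j=0$, so the operation extends continuously to all $k\in K$ and is trivial at $u=0$.

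Do this for every $j$ and every $P$. Over each $P$ the translations add up to $uV$. On both sides of a division point $t_*$ the new curve is therefore $\gamma-u(0,0,\int_{t_*}^t\chi\theta)$. The pieces thus fit together smoothly, into a homotopy supported in $J'$ whose projections are immersed on $J''$.

\emph{Embeddedness.} Passing to $\gamma^u$ moves points by at most $\Theta d$, and so do the translations. By (c), an insertion adds at most $6\mu+O(\rho)$. The total is $14\,\Theta d+O(\rho)$, which is below $\delta/2$ for $\rho$ small. By (E) it suffices to separate two parameters $t\neq t'$ with $|t-t'|\leq\ell$. We may assume that one of them is in $J'$, so that both are in $J''$ and $c(t)\neq c(t')$.

The projection has changed only on the \emph{cores} $\{|r|\leq\rho\}\subset T_j$, with $k\in\supp\kappa_j$, and only by $O(\rho)$. If neither parameter is in a core, it still separates them. Suppose that $t$ is in the core of $T_j$. If $t'\notin T_j$, then $|t-t'|$, and hence $|c(t)-c(t')|$, has a positive lower bound independent of $\rho$, so the new projection separates them for $\rho$ small. If $t'\in T_j$, they are separated because $\Gamma\circ E_v$ is injective.

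\emph{Conclusion.} Off the cores, the new defect is $(1-u\chi)\theta$. By \eqref{eq:pullback} and (c), at a point of a core it is a multiple of the value of $(1-u\chi)\theta$ at some point of the same core. The cores have length $O(\rho)$. So for $\rho$ small the deformation is $\e$-small, and at $u=1$ the defect vanishes on $J$. Finally, $x$ is unchanged near the ends of the $T_j$, so it remains non-constant on each $P$, and each subinterval of $J$ of length $\e$ contains some $P$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:precise}}
If $B=\emptyset$, put $C=S^1$. Otherwise, the family is holonomic on all but finitely many components of $I\setminus B$. Select these components, or any one if there are none, and let $C$ consist of one large compact interval in each. By compactness we can arrange that the family is holonomic outside $C$, and that the $\gamma_k$ with $k\in A$ are non-degenerate on each of these intervals. The intervals can be treated independently, inside disjoint neighbourhoods, so we assume that $C$ is connected.

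Given $k_0\in K$, cover $C$ by the interiors of intervals $J_1,\dots,J_n\subset I\setminus B$, centred at points of $C$, each mapped by $\gamma_{k_0}$ into a chart. Number them so that each $J_i$ with $i>1$ overlaps an earlier one in an interval. Any of them can be taken first; if $k_0\in A$, choose $J_1$ so that $\gamma_{k_0}$ is non-degenerate on it. These properties persist on a compact neighbourhood $L$ of $k_0$, which we take disjoint from $A$ if $k_0\notin A$. Fix finitely many such sets $L$ covering $K$, each with its list of intervals.

We now perform finitely many deformations. Lying in a chart and being non-degenerate on an interval are $C^0$-open conditions. We take each deformation so $C^0$-small that it preserves the finitely many conditions of these two kinds that have been arranged before it.

First, for each $L$ disjoint from $A$, we make the curves over $L$ non-degenerate on $J_1$. To do so, change $x$ as in \eqref{eq:osc} inside $J_1\cap C$, leave $w$ and $h$ alone, and cut off in the parameter away from $A$. The new curve $\zeta$ is $C^1$-close to $\gamma$, so it is a formal Engel curve with the vector fields $F_s+(1-s)(\dot\zeta-\dot\gamma)$. The family is still holonomic outside $C$. Over some compact neighbourhood $A'$ of $A$ it is unchanged, holonomic and non-degenerate.

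Now take the sets $L$ in turn. For each of them apply Proposition \ref{prop:local} to $J_1,\dots,J_n$ in this order, over a small compact neighbourhood of $L$, cutting off in the parameter outside $L$. The non-degeneracy hypothesis holds on $J_1$ by construction. It holds on a later $J_i$ by the conclusion for an earlier interval that overlaps it, provided that $\e$ was chosen smaller than the overlap.

There is $\e_0>0$ such that, for every $L$, the $\e_0$-neighbourhood of any $t\in I$ lies in $I\setminus C$ or in one of the intervals $J_i$ of $L$. Choose the successive values of $\e$ with sum less than $\e_0$. For any $(k,t)$, the $k$-th curve is holonomic on the $\e_0$-neighbourhood of $t$ at some stage, so it is holonomic at $t$ at the end. The final family is thus holonomic and non-degenerate. The whole deformation is supported away from $B$ and is as $C^0$-small as we wish.

For $k\in A'$ the curves stay holonomic and non-degenerate at all times. We may therefore cut off the whole deformation by a function that vanishes near $A$ and equals $1$ outside $A'$. This proves Theorem \ref{thm:precise}, and with it Theorem \ref{thm:main}. \hfill$\square$

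\section{Comparison with Legendrian Knots}

Replacing $e(x)$ by $1$ and taking $h\in\R$ turns our charts into Darboux charts of a contact 3-manifold, where the h-principle for knots is false \cite{Be}. The step that fails there is the count \eqref{eq:count}. The map $\Psi$ takes values in $\R^3$, its zero set has dimension $m$, and a generic path of Legendrian arcs may cross itself at isolated times. The fourth coordinate of an Engel manifold is what removes these crossings.

\end{document}
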